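\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\d{\mathrm{d}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\f{\frac}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\VV{\mathbb{V}}
\def\CE{\mathcal{E}}
\def\CH{\mathcal{H}}
\def\CK{\mathcal{K}}
\def\CP{\mathcal{P}}
\def\CV{\mathcal{V}}
\def\sW{\mathsf{W}}
\def\hx{\hat{x}}

\begin{document}

\title[Orthogonal structure on a hyperboloid]
{An elementary approach to orthogonal structure in and on a double cone or a hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

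\begin{abstract}
Y. Xu proved that the Gegenbauer polynomials on a double cone or a hyperboloid, and on the
solid that it bounds, are eigenfunctions of a second order differential operator and satisfy an
addition formula. We give a short and self-contained proof for the full range of parameters.
Its main point is that addition formulas on the sphere are inherited by products of homogeneous
weight functions, because leading terms of orthogonal polynomials for a product measure
multiply. As a result, the formulas on all these domains are generated from two trivial ones on a
sphere of two points. Neither Jacobi polynomials nor any previously known addition formula is used.
\end{abstract}

\maketitle

\section{Introduction}

Much of the analysis on the unit sphere and on the unit ball rests on two properties of
the space $\CV_n$ of orthogonal polynomials of degree $n$ (cf. \cite{DX, X99}):
\begin{enumerate}[\quad (I)]
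\item $\CV_n$ is an eigenspace of a second order linear differential operator that does not depend on $n$;
\item the reproducing kernel of $\CV_n$ satisfies an addition formula, which expresses it as an
average of one Gegenbauer polynomial.
\end{enumerate}
Few other domains are known to have both, and the search for them continues \cite{X26}.

The main result of \cite{X21} establishes (I) and (II) on the surface $\|x\|^2 = t^2-\varrho^2$,
$\varrho \le |t| \le \sqrt{1+\varrho^2}$, and on the solid bounded by it. It concerns the orthogonal
polynomials that are even in $t$ and, on the double cone $\varrho = 0$, also those that are odd in $t$.
The weight functions contain a parameter $\b$. Property (I) holds for one value of $\b$ in each case,
whereas (II) holds for a half line of values.

The proof in \cite{X21} works with explicit bases. The differential equations are verified on
each basis element. The kernels are summed by means of the norms of the Jacobi polynomials,
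the addition formulas on the sphere and on the ball, an integral identity from \cite{X15a}, and
Koornwinder's addition formula \cite{K73} with the constants determined in \cite{X97}.
Xu later showed that a quadratic map carries the even polynomials on the solid to
orthogonal polynomials on a ball \cite{X25}. This is the shortest route to the theorem that we know of,
but it transfers (II) to the ball rather than proving it. For general $\b$ one then needs the
formulas of \cite{X15a, X15b}, which are again obtained by summing over a Jacobi basis; the
evaluation in \cite{X15a} uses Koornwinder's formula and a lengthy comparison of constants.

The purpose of this paper is to remove the summation. We attach to a homogeneous weight $h$ on
$\RR^N$ the leading terms $F_n$ of the reproducing kernels for $h(X)e^{-\|X\|^2}$. An addition
formula for $h$ on the sphere turns out to say that $n!\,F_n$ is the $n$-th moment of twice its argument. For a
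product weight the $F_n$ are convolved, so that the arguments are added, by the binomial theorem.
Together with a beta integral, which accounts for a factor $\|X\|^{2\nu}$, this produces all
the required formulas from two on $\SS^0=\{\pm 1\}$. From the theory of special functions
we need only the generating function and orthogonality of the Gegenbauer polynomials
and the norm of the Laguerre polynomials.

Several ingredients are due to others. The quadratic map is that of \cite{X25}; for the surface, the link
with the ball is already remarked upon in \cite{X21}. The treatment of the radial factor is the argument of
\cite{X15a}, which we repeat. The proof of (I) is the standard argument for a symmetric operator that
preserves degrees. For a reflection invariant weight, $F_n$ is a multiple of a homogeneous component of the
Dunkl kernel, whose relations with $h$-harmonics and with the Gaussian weight are well known
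\cite{D91, DX, R98}; an analogous kernel for the weight $\|x\|^{2b}$ appears in \cite{A26}.
The use of a product structure also has a classical antecedent in Bateman's expansions, on which
Koornwinder based an analytic proof of his product formula \cite{K74}. Our contribution is the
product rule for general homogeneous weights, Theorem \ref{thm:rules}\,(i), which needs no group and
no intertwining operator, and the resulting proof of (II).

The paper is organized as follows. Section 2 collects the facts in one variable. In Section 3 we define
the orthogonal structure and move it to a ball. Property (I) is proved in Section 4 and property (II)
in Section 5. A few formulas are misprinted in the arXiv version of \cite{X21}; we prove the correct
ones and list the differences in Remarks \ref{rem:DE} and \ref{rem:add}. The applications in
\cite{X21}, to Ces\`aro means and Hermite limits, and its Dunkl extensions are not repeated here.

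\section{Preliminary}

For $\l > -\f12$, let $m_\l$ be the probability measure on $[-1,1]$ with density proportional to
$(1-t^2)^{\l-\f12}$, and let $m_{-1/2} = \f12(\delta_1+\delta_{-1})$ be its limit. The odd moments of
$m_\l$ vanish and its moment of order $2j$ is $(\f12)_j/(\l+1)_j$. For $\l \ge -\f12$, define $Z_n^\l$ by
\begin{equation}\label{eq:gen}
  \sum_{n=0}^\infty Z_n^\l(t) q^n = \frac{1-q^2}{(1-2qt+q^2)^{\l+1}}.
\end{equation}
For small $q$ the series converges uniformly in $t\in[-1,1]$. In terms of the Gegenbauer polynomials,
$Z_n^\l = \frac{n+\l}{\l}C_n^\l$, understood as a limit if $\l=0$. The orthogonality of $C_n^\l$ to constants and
the expansion $(1-2qz+q^2)^{-\nu} = \sum_n C_n^\nu(z) q^n$ give
\begin{equation}\label{eq:mean}
  \int Z_n^\l \,\d m_\l = \delta_{n,0} \quad (\l \ge -\tfrac12), \qquad
  \int \frac{\d m_\nu(z)}{(1-2qz+q^2)^{\nu}} = 1 \quad (\nu>0).
\end{equation}
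For $\l=-\f12$ the first identity holds because \eqref{eq:gen} equals $1+qt$ when $t=\pm1$.

For $a,\nu>0$, let $b_{a,\nu}$ be the probability measure on $[0,1]$ with density proportional to
$p^{a-1}(1-p)^{\nu-1}$, and let $b_{a,0}=\delta_1$ be its limit. The substitution
$p \mapsto pA/(pA+(1-p)B)$ in the beta integral shows that
\begin{equation}\label{eq:beta}
  \int \frac{\d b_{a,\nu}(p)}{(pA+(1-p)B)^{a+\nu}} = \frac{1}{A^a B^\nu}, \qquad A,B>0.
\end{equation}

For $c>0$, the monic Laguerre polynomials $\ell_j^{\,c} = (-1)^j j!\,L_j^{c-1}$ satisfy \cite[(5.1.1)]{Sz}
\begin{equation}\label{eq:Lag}
   \int_0^\infty \ell_j^{\,c}(s)\,\ell_k^{\,c}(s)\, s^{c-1}e^{-s}\,\d s = j!\,\Gamma(c+j)\,\delta_{j,k}.
\end{equation}

The following expansion is classical. We include its short proof.

\begin{lem}
For $\l \ge -\f12$ and $n = 0,1,2,\ldots$,
\begin{equation}\label{eq:inv}
  \frac{(2t)^n}{n!} = \sum_{0\le j \le n/2} \frac{Z_{n-2j}^\l(t)}{j!\,(\l+1)_{n-j}}.
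\end{equation}
\end{lem}

\begin{proof}
Denote the sum by $S_n^\l$, so that $S_0^\l=1$. By \eqref{eq:gen}, $(Z_n^\l)' = 2(\l+1)Z_{n-1}^{\l+1}$, hence
$(S_n^\l)' = 2S_{n-1}^{\l+1}$. By induction on $n$, the two sides differ by a constant. They also have the
same integral against $m_\l$, namely $1/(j!(\l+1)_j)$ if $n=2j$ and $0$ if $n$ is odd.
\end{proof}

\section{Orthogonal structure in and on a hyperboloid}

Let $d\ge1$, $\varrho \ge 0$ and $\g,\mu>-\f12$. For $\varrho \le |t| \le \sqrt{1+\varrho^2}$ we write
$$
    r = r(t) = \sqrt{t^2-\varrho^2}\in[0,1], \qquad
    w_{\b,\g}(t) = |t|\, r^{2\b-1}(1-r^2)^{\g-\f12}.
$$
With $t$ in this range and $x\in\RR^d$, the surface and the solid are
$$
   \VV_0^{d+1} = \{(x,t): \|x\| = r\}, \qquad \VV^{d+1} = \{(x,t): \|x\| \le r\}.
$$
They carry the measures of \cite{X21}, both of which we denote by $\sW_\b$:
\begin{align*}
  \d \sW_\b &= w_{\b,\g}(t)\, r^{d-1}\,\d\s(\theta)\,\d t
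        && \text{on $\VV_0^{d+1}$, where $x = r\theta$, $\theta\in \SS^{d-1}$},\\
  \d \sW_\b &= w_{\b,\g}(t)\,(r^2-\|x\|^2)^{\mu-\f12}\,\d x\,\d t && \text{on $\VV^{d+1}$}.
\end{align*}
Here and below, $\d\s$ is the surface measure of a unit sphere. To treat the two cases together, we
use the following notation, where $\hx\in\RR^D$ and $\|\hx\|=r$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
   & D & \hx & \k(\hx) & a_0 & \nu \\ \hline
 \text{surface} & d & x & 1 & \f d2 & \b \\
 \text{solid} & d+1 & (x,x_{d+1}),\ \ x_{d+1}=\sqrt{r^2-\|x\|^2} & |x_{d+1}|^{2\mu} & \mu+\f{d+1}2 & \b-\f12
\end{array}
$$
In both cases we put
$$
     \a = a_0+\nu-\tfrac12, \qquad \l = \a+\g .
$$
Thus $\l = \b+\g+\f{d-1}2$ on the surface and $\l = \b+\g+\mu+\f{d-1}2$ on the solid.

Polynomials are regarded as functions on the domain. Let $\CV_n^E(\sW_\b)$ consist of the polynomials of
degree at most $n$, even in $t$, that are orthogonal to all such polynomials of degree less than $n$.
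Define $\CV_n^O(\sW_\b)$ in the same way with polynomials odd in $t$. The measure is finite
exactly when $\a>-\f12$. In that case even and odd polynomials are orthogonal to each other, so that
$\CV_n^E\oplus\CV_n^O$ is the whole space of orthogonal polynomials of degree $n$, and we denote by
$P_n^E(\sW_\b)$ and $P_n^O(\sW_\b)$ the reproducing kernels for the measure normalized to have mass $1$.

\subsection{Polynomials even in $t$}
Let $\Pi_n$ be the space of polynomials of degree at most $n$ on $\RR^D$, required to be even in
$x_{d+1}$ in the case of the solid. On the unit ball $\BB^D$ define
$$
     U_\nu(\hx) = \|\hx\|^{2\nu}\k(\hx)(1-\|\hx\|^2)^{\g-\f12}.
$$

\begin{prop}\label{prop:ball}
Let $\a>-\f12$. The substitution $\hx=\hx(x,t)$ maps $\Pi_n$ bijectively onto the polynomials of degree
at most $n$ on the domain that are even in $t$, and it carries the normalized inner product of $U_\nu$
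to that of $\sW_\b$. In particular, the kernel $P_n^E(\sW_\b)$ at $((x,t),(y,s))$ is equal to the kernel
of the double cone at $((x,r(t)),(y,r(s)))$.
\end{prop}

\begin{proof}
We have $t^2=\varrho^2+\|\hx\|^2$ and, on the solid, $x_{d+1}^2 = t^2-\varrho^2-\|x\|^2$. Neither
substitution increases the degree, which proves the first claim. Consider the half $t>0$ of the domain.
On the surface, $t\,\d t = r\,\d r$ and $r^{d-1}\d r\,\d\s(\theta)=\d x$. On the solid,
$t\,\d t = x_{d+1}\d x_{d+1}$ for fixed $x$. In both cases $\d\sW_\b = U_\nu(\hx)\,\d\hx$, on the ball
or on its half $x_{d+1}>0$, and the second claim follows by symmetry. The last one holds since
$\Pi_n$ and $U_\nu$ do not depend on $\varrho$.
\end{proof}

\subsection{Polynomials odd in $t$ on the double cone}
For $\varrho=0$ we have $\d\sW_{\b+1}=t^2\d\sW_\b$. Hence the odd polynomials are square
integrable, and $\CV_n^O(\sW_\b)$ is defined, whenever $\a>-\f32$.

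\begin{prop}\label{prop:odd}
Let $\varrho=0$ and $n\ge1$. If $\a>-\f32$, then $\CV_n^O(\sW_\b) = t\,\CV_{n-1}^E(\sW_{\b+1})$. If $\a>-\f12$, then
\begin{equation}\label{eq:oddkernel}
  P_n^O\big(\sW_\b;(x,t),(y,s)\big) = \frac{\a+\g+1}{\a+\f12}\, st\, P_{n-1}^E\big(\sW_{\b+1};(x,t),(y,s)\big).
\end{equation}
\end{prop}

\begin{proof}
Multiplication by $t$ maps the even polynomials of degree at most $n-1$ onto the odd ones of degree at most
$n$, and it is an isometry from $L^2(\sW_{\b+1})$ to $L^2(\sW_\b)$. The constant in \eqref{eq:oddkernel}
is the mass of $\sW_\b$ divided by that of $\sW_{\b+1}$. Indeed, by polar coordinates in $\BB^D$, the
distribution of $t^2=\|\hx\|^2$ is $b_{\a+1/2,\g+1/2}$, whose mean is $(\a+\f12)/(\a+\g+1)$.
\end{proof}

\section{Gegenbauer polynomials as eigenfunctions}

Let $\partial_t$ be taken at fixed $\theta$ on the surface and at fixed $x$ on the solid, and put
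$\partial_r = \frac rt\partial_t$. Then
\begin{equation}\label{eq:rt}
  \frac1r\partial_r = \frac1t\partial_t, \qquad r\partial_r = \Big(t-\frac{\varrho^2}{t}\Big)\partial_t, \qquad
  \partial_r^2 = \Big(1-\frac{\varrho^2}{t^2}\Big)\partial_t^2+\frac{\varrho^2}{t^3}\partial_t .
\end{equation}
With $\Delta_0$ denoting the Laplace--Beltrami operator in $\theta$, define
\begin{align*}
  \CE &= r\partial_r, & \CK &= \partial_r^2+\frac{d-1}{r}\partial_r+\frac1{r^2}\Delta_0 && \text{on } \VV_0^{d+1},\\
  \CE &= r\partial_r+\la x,\nabla_x\ra, & \CK &= \partial_r^2+\Delta_x+\big(2\la x,\nabla_x\ra+2\mu+d\big)\frac1r\partial_r
      && \text{on } \VV^{d+1}.
\end{align*}

\subsection{Polynomials even in $t$}

\begin{thm}\label{thm:DE}
Let $\varrho\ge0$ and $\g,\mu>-\f12$. Let $\b=0$ on the surface and $\b=\f12$ on the solid. Then
\begin{equation}\label{eq:DE}
   (\CK-\CE^2-2\l\CE)\,u = -n(n+2\l)\,u, \qquad u\in\CV_n^E(\sW_\b).
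\end{equation}
\end{thm}

On the surface $2\l=2\g+d-1$, and the operator expands to
$$
   (1-r^2)\partial_r^2+\Big(\frac{d-1}{r}-(2\g+d)r\Big)\partial_r+\frac1{r^2}\Delta_0 .
$$
On the solid $2\l = 2\g+2\mu+d$, and it expands to
\begin{align*}
  (1-r^2)\partial_r^2+\Delta_x-\la x,\nabla_x\ra^2
    &+\big(2(1-r^2)\la x,\nabla_x\ra+2\mu+d\big)\frac1r\partial_r \\
    &-r\partial_r-(2\g+2\mu+d)\big(r\partial_r+\la x,\nabla_x\ra\big).
\end{align*}
By \eqref{eq:rt}, these are the operators of \cite{X21} for both the cone and the hyperboloid.

\begin{proof}
Here $\nu=0$. We work on $\BB^D$ by Proposition \ref{prop:ball}, and read $\mu$ as $0$ for the surface.
In the variable $\hx$,
$$
     \CE = \la\hx,\nabla\ra, \qquad \CK = \Delta+\frac{2\mu}{x_{d+1}}\partial_{d+1}.
$$
For the surface this is the polar form of $\Delta$. For the solid it is the chain rule with $r=\|\hx\|$,
by which $\Delta = \Delta_x+2\la x,\nabla_x\ra \f1r\partial_r+\partial_r^2+\f dr\partial_r$ and
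$x_{d+1}^{-1}\partial_{d+1} = r^{-1}\partial_r$. Let $L=\CK-\CE^2-2\l\CE$. Since
$2\l=D+2\mu+2\g-1$, differentiation gives
$$
     Lf = U_0^{-1}\operatorname{div}\big(U_0\,(\nabla f-\hx\,\CE f)\big).
$$
For $f,g\in\Pi_n$, integrate $g\,(Lf)\,U_0$ by parts over $\|\hx\|<R$, omitting the strip
$|x_{d+1}|\le\varepsilon$ in the case of the solid. The flat boundary contributes $O(\varepsilon^{2\mu+1})$, since
$x_{d+1}$ divides $\partial_{d+1}f$, and the spherical boundary contributes $O((1-R^2)^{\g+\f12})$.
Letting $\varepsilon\to0$ and then $R\to1$, we obtain
$$
   \int_{\BB^D} g\,(Lf)\,U_0\,\d\hx = -\int_{\BB^D}\big(\la\nabla f,\nabla g\ra-\CE f\,\CE g\big)U_0\,\d\hx,
$$
so that $L$ is symmetric. Now $\CK$ maps $\Pi_n$ to $\Pi_{n-2}$, and $\CE-n$ maps $\Pi_n$ to $\Pi_{n-1}$.
Hence, for $u\in\CV_n^E$, the polynomial $Lu+n(n+2\l)u$ belongs to $\Pi_{n-1}$. It is also orthogonal to
$\Pi_{n-1}$, because $L$ is symmetric and preserves $\Pi_{n-1}$. Therefore it is zero.
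\end{proof}

\subsection{Polynomials odd in $t$ on the double cone}

\begin{thm}\label{thm:DEodd}
Let $\varrho=0$ and $\g,\mu>-\f12$. Let $\b=-1$ on the surface and $\b=-\f12$ on the solid, so that
$2\l=2\g+d-3$ and $2\l=2\g+2\mu+d-2$, respectively. Then
$$
   (\CK^O-\CE^2-2\l\CE)\,u = -n(n+2\l)\,u, \qquad u\in\CV_n^O(\sW_\b),
$$
where
\begin{align*}
  \CK^O &= \partial_t^2+\frac{d-3}{t}\Big(\partial_t-\frac1t\Big)+\frac1{t^2}\Delta_0 && \text{on } \VV_0^{d+1},\\
  \CK^O &= \partial_t^2+\Delta_x+\frac1t\big(2\la x,\nabla_x\ra+2\mu+d-2\big)\Big(\partial_t-\frac1t\Big)
       && \text{on } \VV^{d+1}.
\end{align*}
\end{thm}

\begin{proof}
Here $\a=a_0-\f32>-\f32$. By Proposition \ref{prop:odd}, $u/t$ satisfies \eqref{eq:DE} with $n-1$ and $\l+1$
in place of $n$ and $\l$. Conjugation by $t$ replaces $\partial_t$ by $\partial_t-\f1t$, and
$(\partial_t-\f1t)^2=\partial_t^2-\f2t(\partial_t-\f1t)$. Thus $t\,\CK\, t^{-1}=\CK^O$ and $t\,\CE\, t^{-1}=\CE-1$.
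It remains to apply $(z-1)(z+2\l+1)=z(z+2\l)-(2\l+1)$ with $z=\CE$ and with $z=n$.
\end{proof}

\begin{rem}\label{rem:DE}
On the surface this is the equation of \cite{X21}, for the weight $|t|^{-2}(1-t^2)^{\g-\f12}$. The statement there
has the factor $|t|^{-1}$, although its proof also takes $\b=-1$. On the solid, the equation printed in \cite{X21}
fails for $u=t$. Its eigenvalue should be $-n(n+2\g+2\mu+d-2)$, and its separate term $-\la x,\nabla_x\ra$
should be $(1-2t^{-2})\la x,\nabla_x\ra$. With these changes it agrees with Theorem \ref{thm:DEodd}.
\end{rem}

\section{Addition formula of orthogonal polynomials}

We first prove two rules for constructing addition formulas on spheres, and then apply them to the
hyperboloid.

\subsection{Homogeneous weight functions}
By a \emph{homogeneous weight} on $\RR^N$ we mean a positively homogeneous function $h$ that is positive almost
everywhere, even in each variable and integrable on $\SS^{N-1}$, and whose \emph{index}
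$$
     a = a(h) = \tfrac12(N+\deg h)
$$
is at least $\f12$. Some of the variables may be \emph{marked}, and all polynomials considered with $h$
are then required to be even in the marked variables.

Let $\CP_n$ be the space of such polynomials that are homogeneous of degree $n$. Let $\CH_n$ be the orthogonal
complement of $\|X\|^2\CP_{n-2}$ in $\CP_n$ for the normalized measure $h\,\d\s$ on $\SS^{N-1}$. Then
\begin{equation}\label{eq:decomp}
    \CP_n = \bigoplus_{0\le j\le n/2}\|X\|^{2j}\CH_{n-2j}.
\end{equation}
The spaces $\CH_n$ are mutually orthogonal on the sphere, by definition for degrees of the same parity and
by the symmetry $X\mapsto-X$ otherwise. Hence $\CH_n$ is the space of orthogonal polynomials of degree $n$
on the sphere. With an orthonormal basis $\{H_i^n\}$ of $\CH_n$, its reproducing kernel is
$P_n(h;X,Y)=\sum_i H_i^n(X)H_i^n(Y)$.

\begin{defn}
Let $\tau$ be a probability measure and let $\xi(X,Y;\omega)$ be measurable in $\omega$ and positively homogeneous
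of degree $1$ in each of $X,Y\in\RR^N$, with $|\xi|\le\|X\|\,\|Y\|$. We say that $h$ has an addition formula with
argument $\xi$ if
\begin{equation}\label{eq:AF}
   P_n(h;X,Y)=\int Z_n^{a-1}\big(\xi(X,Y;\omega)\big)\,\d\tau(\omega), \qquad X,Y\in\SS^{N-1},\quad n\ge0.
\end{equation}
\end{defn}

There are two immediate examples with $N=1$.
\begin{enumerate}[\quad (A)]
\item Let $h=1$, with the variable unmarked, so that $a=\f12$. Then $P_0=1$, $P_1=XY$ and $P_n=0$ for $n\ge2$.
For $\l=-\f12$ and $t=\pm1$ the function \eqref{eq:gen} is $1+qt$. Hence \eqref{eq:AF} holds with $\xi=XY$.
\item Let $h=|X|^{2\mu}$, $\mu\ge0$, with the variable marked, so that $a=\mu+\f12$. Then $P_n=\delta_{n,0}$.
By \eqref{eq:mean}, \eqref{eq:AF} holds with $\xi=u|X||Y|$ and $\d\tau=\d m_{\mu-1/2}(u)$.
\end{enumerate}

If $h_1$ and $h_2$ are homogeneous weights on $\RR^{N_1}$ and $\RR^{N_2}$, then so is
$(h_1\otimes h_2)(X)=h_1(X_1)h_2(X_2)$, where $X=(X_1,X_2)$ and the marks are retained. Its index is
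$a(h_1)+a(h_2)$. Our main tool is the polynomial
\begin{equation}\label{eq:F}
   F_n(h;X,Y)=\sum_{0\le j\le n/2}\frac{\|X\|^{2j}\|Y\|^{2j}}{j!\,(a)_{n-j}}\,P_{n-2j}(h;X,Y).
\end{equation}

\begin{lem}\label{lem:F}
{\rm (i)} The addition formula \eqref{eq:AF} is equivalent to
\begin{equation}\label{eq:moment}
    F_n(h;X,Y)=\int\frac{(2\xi(X,Y;\omega))^n}{n!}\,\d\tau(\omega), \qquad X,Y\in\RR^N,\quad n\ge0.
\end{equation}
{\rm (ii)} For any two homogeneous weights,
$$
    F_n(h_1\otimes h_2;X,Y)=\sum_{k+l=n}F_k(h_1;X_1,Y_1)\,F_l(h_2;X_2,Y_2).
$$
\end{lem}

\begin{proof}
(i) By homogeneity it is enough to consider $X,Y\in\SS^{N-1}$. By \eqref{eq:F} and \eqref{eq:inv}, the difference of
the two sides of \eqref{eq:moment} is then $\sum_j e_{n-2j}/(j!\,(a)_{n-j})$, where $e_n$ is the difference of
the two sides of \eqref{eq:AF}. This system is triangular with nonzero diagonal.

(ii) Consider the probability measure on $\RR^N$ proportional to $h(X)e^{-\|X\|^2}\d X$. Let $\{\phi\}$ be an
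orthonormal basis of its orthogonal polynomials of degree $n$, and let $\phi^*$ be the homogeneous part of
degree $n$ of $\phi$. We claim that
\begin{equation}\label{eq:lead}
     F_n(h;X,Y)=\sum_\phi\phi^*(X)\,\phi^*(Y).
\end{equation}
The sum does not depend on the basis, since $\phi\mapsto\phi^*$ is linear. In polar coordinates the measure is the
product of the normalized $h\,\d\s$ and $s^{a-1}e^{-s}\d s/\Gamma(a)$, where $s=\|X\|^2$. By \eqref{eq:Lag}, the
polynomials
$$
     \big(j!\,(a)_{m+j}\big)^{-1/2}\,\ell_j^{\,a+m}\big(\|X\|^2\big)\,H_i^m(X)
$$
are therefore orthonormal. By \eqref{eq:decomp}, those with $m+2j\le n$ span the polynomials of degree at most $n$.
Thus those with $m+2j=n$ can be taken for $\{\phi\}$, and with this choice \eqref{eq:lead} is the definition \eqref{eq:F}.

For $h=h_1\otimes h_2$ the measure is a product measure. We may then take for $\{\phi\}$ the products
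$\phi_1(X_1)\phi_2(X_2)$ of orthonormal polynomials of degrees $k$ and $l$ with $k+l=n$. Since
$(\phi_1\phi_2)^*=\phi_1^*\phi_2^*$, the assertion follows from \eqref{eq:lead}.
\end{proof}

\begin{thm}\label{thm:rules}
{\rm (i)} If $h_1$ and $h_2$ have addition formulas with arguments $\xi_1,\xi_2$ and measures $\tau_1,\tau_2$,
then $h_1\otimes h_2$ has one with the measure $\tau_1\times\tau_2$ and the argument
$$
     \xi_1(X_1,Y_1;\omega_1)+\xi_2(X_2,Y_2;\omega_2).
$$
{\rm (ii)} If $h$ has index $a$ and satisfies \eqref{eq:AF}, and $\nu\ge0$, then $\|X\|^{2\nu}h(X)$ has an addition
formula with the measure $\d\tau(\omega)\,\d b_{a,\nu}(p)\,\d m_\nu(z)$ and the argument
$$
     \tilde\xi = p\,\xi(X,Y;\omega)+(1-p)\,z\,\|X\|\,\|Y\|.
$$
\end{thm}

\begin{proof}
Both arguments are homogeneous and bounded by $\|X\|\,\|Y\|$, the first by the Cauchy--Schwarz inequality.

(i) By Lemma \ref{lem:F} and the binomial theorem,
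$$
   F_n(h_1\otimes h_2)=\sum_{k+l=n}\int\frac{(2\xi_1)^k}{k!}\,\d\tau_1\int\frac{(2\xi_2)^l}{l!}\,\d\tau_2
      =\iint\frac{(2\xi_1+2\xi_2)^n}{n!}\,\d\tau_1\,\d\tau_2,
$$
which is \eqref{eq:moment} for $h_1\otimes h_2$.

(ii) The case $\nu=0$ is trivial, so let $\nu>0$. The new weight has the same kernels as $h$, and its index is
$a+\nu$. For $X,Y\in\SS^{N-1}$ and small $q$, we have $1-2q\tilde\xi+q^2=pA+(1-p)B$ with $A=1-2q\xi+q^2$ and
$B=1-2qz+q^2$. By \eqref{eq:beta} and \eqref{eq:mean},
$$
   \iint\frac{1-q^2}{(1-2q\tilde\xi+q^2)^{a+\nu}}\,\d b_{a,\nu}(p)\,\d m_\nu(z)=\frac{1-q^2}{(1-2q\xi+q^2)^{a}}.
$$
By \eqref{eq:gen}, this says that $Z_n^{a+\nu-1}(\tilde\xi)$ has the average $Z_n^{a-1}(\xi)$ over $p$ and $z$.
Now integrate against $\tau$.
\end{proof}

\subsection{Addition formula in and on a hyperboloid}
For two points $(x,t)$ and $(y,s)$ of the domain, let $r=r(t)$ and $r'=r(s)$, and put
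$$
   \zeta(\eta) = p\,\eta+(1-p)\,z\,rr'+v\sqrt{1-r^2}\sqrt{1-r'^2}.
$$

\begin{thm}\label{thm:add}
Let $\varrho\ge0$ and $n\ge0$. On the surface $\VV_0^{d+1}$, for $\b,\g\ge0$,
\begin{align}\label{eq:addS}
  P_n^E\big(\sW_\b;(x,t),(y,s)\big) = \int & Z_n^{\b+\g+\f{d-1}2}\big(\zeta(\la x,y\ra)\big)\\
      &\times \d b_{\f d2,\b}(p)\,\d m_\b(z)\,\d m_{\g-\f12}(v). \notag
\end{align}
On the solid $\VV^{d+1}$, for $\b\ge\f12$ and $\g,\mu\ge0$,
\begin{align}\label{eq:addV}
  &P_n^E\big(\sW_\b;(x,t),(y,s)\big) \\
  &\quad= \int Z_n^{\b+\g+\mu+\f{d-1}2}
     \Big(\zeta\Big(\la x,y\ra+u\sqrt{r^2-\|x\|^2}\sqrt{r'^2-\|y\|^2}\Big)\Big) \notag\\
  &\qquad\qquad\times \d b_{\mu+\f{d+1}2,\b-\f12}(p)\,\d m_{\b-\f12}(z)\,\d m_{\g-\f12}(v)\,\d m_{\mu-\f12}(u). \notag
\end{align}
For $\varrho=0$, inserting these formulas with $\b+1$ in place of $\b$ into \eqref{eq:oddkernel} gives the
addition formulas for $P_n^O(\sW_\b)$.
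\end{thm}

\begin{proof}
On $\RR^{D+1}$ consider the homogeneous weight
$$
     h(\hx,w)=\big(\|\hx\|^{2\nu}\k(\hx)\big)\,|w|^{2\g},
$$
with $w$ marked and, for the solid, with $x_{d+1}$ marked. Its index is $a_0+\nu+\g+\f12=\l+1$. On $\SS^D$ we have
$w^2=1-\|\hx\|^2$, so that the polynomials of degree at most $n$ for $h$ restrict exactly to $\Pi_n$. On each
hemisphere $\d\s=\d\hx/|w|$, so that $h\,\d\s=U_\nu\,\d\hx$. By Proposition \ref{prop:ball},
$$
   P_n^E\big(\sW_\b;(x,t),(y,s)\big)=P_n\Big(h;\big(\hx,\sqrt{1-r^2}\big),\big(\hat y,\sqrt{1-r'^2}\big)\Big).
$$
It remains to build $h$ by Theorem \ref{thm:rules}. The weight $\k$, of index $a_0$, is the product of $d$ copies of (A)
and, for the solid, one copy of (B). By rule (i) it has an addition formula with argument $\eta=\la x,y\ra$ for the
surface and $\eta=\la x,y\ra+u|x_{d+1}||y_{d+1}|$ for the solid. Since $\nu\ge0$, rule (ii) gives the argument
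$p\,\eta+(1-p)z\|\hx\|\|\hat y\|$ for $\|\hx\|^{2\nu}\k(\hx)$. Finally, rule (i), with (B) for the weight $|w|^{2\g}$, adds
the term $v\sqrt{1-r^2}\sqrt{1-r'^2}$. The result is $\zeta(\eta)$, with the measures stated.
\end{proof}

\begin{rem}\label{rem:add}
With $p=\f{1-z_1}2$ and $z=z_2$, \eqref{eq:addS} and \eqref{eq:addV} are the addition formulas of \cite{X21}.
The limiting cases $\nu=0$, $\g=0$ and $\mu=0$ are included through $b_{a,0}$ and $m_{-1/2}$. There are two
corrections. The factor $\operatorname{sign}(st)$ in the arguments in \cite{X21} has to be dropped, as $P_n^E$
is even in $t$; this changes nothing when $st>0$. On the solid, the exponent of $1-z_2^2$ is $\b-1$ rather than
$\b-\f12$, in agreement with the normalization constant given there.
\end{rem}

\begin{rem}
The two rules can be applied in any order and any number of times. For example, alternating them gives an addition
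formula on $\SS^{N-1}$ for the weight $\prod_{k=1}^N(X_1^2+\cdots+X_k^2)^{\nu_k}$ whenever all $\nu_k\ge0$.
\end{rem}

\end{document}
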